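\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[itemize]{itemsep=0pt, topsep=1.5pt}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}

\title{Bipartite induced density by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cames van Batenburg, de Joannis de Verclos, Kang and Pirot determined, to within a logarithmic factor, how dense a bipartite induced subgraph must occur in a triangle-free graph of given order and minimum degree. We give a short, self-contained proof of both halves of their theorem. Our extremal example is a blow-up of the binomial random graph conditioned on having no triangle. Its analysis rests on one elementary inequality, and needs no Local Lemma, no alteration and no bound on the stability number.
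\end{abstract}

\section{Introduction}\label{sec:intro}

Esperet, Kang and Thomass\'e~\cite{EKT19} conjectured that, in a triangle-free graph, minimum degree $d$ forces a bipartite induced subgraph of minimum degree $\Omega(\log d)$. This has since been proved by Martinsson~\cite{Mar25}. They also asked what happens when $d$ is a power of the number $n$ of vertices. Up to a logarithmic factor, the answer is the main theorem of Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite[Thm.~1.2]{CJKP20}. Our purpose is to give a simpler proof of it, which also supplies explicit constants. Logarithms are natural.

\begin{theorem}[cf.~\cite{CJKP20}]\label{thm:main}
Let $n\ge2$ and $0\le d\le n/2$.
\begin{itemize}
\item
If $G$ is an $n$-vertex triangle-free graph whose degrees are all at least $d$, then some bipartite induced subgraph of $G$ has minimum degree at least
\[
\max\left\{\frac{d}{18}\sqrt{\frac{\log n}{n}},\ \frac{d^2}{2n}\right\}.
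\]
\item
If $n/d$ exceeds a certain absolute constant, then some triangle-free graph of order between $n/2$ and $n$ has all degrees at least $d$, and has no bipartite induced subgraph of minimum degree greater than $8\lceil 200d^2/n\rceil\log n$.
\end{itemize}
\end{theorem}

\noindent
The factor $8$ needs a comment. In~\cite{CJKP20} the second bound is printed as $\lceil C_2d^2/n\rceil\log n$, but the proof there ends with a bound of the form $\gamma\lceil C_2d^2/n\rceil\log n$, for a large absolute constant $\gamma$. The latter is the statement we recover, with $\gamma=8$. When $d=\Omega(\sqrt n)$, the factor $\gamma$ can be absorbed into $C_2$. When $d=o(\sqrt n)$, it amounts to a choice of base for the logarithm. In that range, coefficient $1$ for the natural logarithm is not established in~\cite{CJKP20}, and we do not claim it either.

Most of the work lies in the second part. The original proof adapts an argument of Spencer~\cite{Spe77}. It applies the Lov\'asz Local Lemma to four types of bad event, and then solves seven inequalities in eight constants. Kwan, Letzter, Sudakov and Tran~\cite{KLST20} independently obtained such graphs by the alteration method. With that method, as in the work of Erd\H{o}s~\cite{Erd61} and Krivelevich~\cite{Kri95}, one has to control the stable sets created when edges are deleted from triangles. Guo and Warnke~\cite{GuWa22} later closed the logarithmic gap for $d=n^{\Omega(1)}$, building on an analysis of the semi-random triangle-free process. The recent short construction for the Ramsey numbers $R(3,t)$ in~\cite{HHHKP26} avoids such a process, but its main task is still to control deleted edges.

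We instead condition $G(n,p)$ on being triangle-free. Even after we further prescribe any set of non-edges, each remaining pair is an edge with probability close to $p$. This yields one inequality (Lemma~\ref{lem:weights}), and both required properties of the graph follow from it by Markov's inequality.

As for the first part, the term $d^2/(2n)$ already has short proofs~\cite{CJKP20,KLST20}, and we keep the one from~\cite{CJKP20}. The other term was derived there from the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS81}, iterated in a greedy colouring. It also follows from the finer fractional colouring results in~\cite{DJKP20,MaSt25}. We obtain it without iteration, from one application of the AM--GM inequality.

\paragraph{Outline of the paper.}
Section~\ref{sec:lower} proves the first part of Theorem~\ref{thm:main} and Section~\ref{sec:constructions} the second. They are independent of each other, and neither relies on a result from the literature. Section~\ref{sec:remarks} records three further consequences of the argument.

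\subsection{Probabilistic preliminaries}\label{sub:probabilistic}

We identify a graph on $\{1,\dots,n\}$ with its set of edges. Let $\mathbf{R}=G(n,p)$ with $0<p<1$, and let $\mathcal{D}$ be a nonempty family of graphs that is closed under edge deletion. Then every set $F$ of pairs satisfies
\begin{equation}\label{eq:down}
\Pr(F\subseteq\mathbf{R}\mid\mathbf{R}\in\mathcal{D})
=p^{|F|}\Pr(\mathbf{R}\cup F\in\mathcal{D}\mid\mathbf{R}\in\mathcal{D})
\le p^{|F|}.
\end{equation}
Indeed, the events $F\subseteq\mathbf{R}$ and $\mathbf{R}\cup F\in\mathcal{D}$ depend on disjoint sets of pairs, so $\Pr(F\subseteq\mathbf{R},\ \mathbf{R}\in\mathcal{D})=p^{|F|}\Pr(\mathbf{R}\cup F\in\mathcal{D})$. As $\mathbf{R}\cup F\in\mathcal{D}$ implies $\mathbf{R}\in\mathcal{D}$, dividing by $\Pr(\mathbf{R}\in\mathcal{D})$ gives~\eqref{eq:down}. The upper bound $p^{|F|}$ is a familiar special case of Harris's inequality.

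\section{Fractional colouring}\label{sec:lower}

We look for a fractional colouring, that is, a random stable set that contains each vertex with reasonably large probability. As in~\cite{CJKP20}, a random neighbourhood takes care of the vertices of large degree. For the others we use the next lemma. Its computation is the first-moment part of Molloy's coupon collector argument~\cite{Mol19}, applied to a uniformly random partial colouring as in Bernshteyn~\cite{Ber19}. Extensions from $G-v$ to $G$ are counted in a similar way in~\cite{HuPi21,Mar21}.

\begin{lemma}\label{lem:low}
For every triangle-free graph $G$ and integer $q\ge1$, there is a random stable set $\mathbf{S}$ such that $\Pr(v\in\mathbf{S})\ge1/(2q)$ whenever $\deg(v)\le q\log q$.
\end{lemma}

\begin{proof}
A \emph{partial colouring} leaves some vertices blank and gives the others colours from $\{1,\dots,q\}$, so that every colour class is stable. Let $\mathbf{S}$ be the class of colour $1$ in a uniformly random partial colouring of $G$.

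Fix $v$ with $\deg(v)\le q\log q$. By symmetry between the colours, it is enough to show that $v$ is coloured with probability at least $1/2$. A partial colouring of $G-v$ has one extension with $v$ blank, and one further extension for each colour absent from $N(v)$. So it is enough to show that, in a uniformly random partial colouring of $G-v$, the expected number of colours absent from $N(v)$ is at least $1$.

Condition on this colouring outside $N(v)$. As $N(v)$ is stable, its vertices now behave independently: each $u\in N(v)$ chooses uniformly from $L_u\cup\{\text{blank}\}$, where $L_u$ is the set of colours not used on its neighbours. Write $\ell_u=|L_u|$. By the AM--GM inequality, the expected number of absent colours is
\[
\sum_{i=1}^q\ \prod_{u:\,i\in L_u}\frac{\ell_u}{\ell_u+1}
\ \ge\ q\prod_{u:\,\ell_u\ge1}\left(1+\frac1{\ell_u}\right)^{-\ell_u/q}
\ \ge\ q\,e^{-\deg(v)/q}\ \ge\ 1.\qedhere
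\]
\end{proof}

The passage from a fractional colouring to a bipartite induced subgraph, in the second paragraph below, is due to Esperet, Kang and Thomass\'e~\cite{EKT19}.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
We may assume $d>0$. The neighbourhood $\mathbf{N}$ of a uniformly random vertex is stable, and $\Pr(v\in\mathbf{N})=\deg(v)/n\ge d/n$ for all $v$. Let $\mathbf{S}$ be given by Lemma~\ref{lem:low} with $q=\lceil2\sqrt{n/\log n}\rceil$. Since $\log n\le\sqrt n$, we have $n^{1/4}\le q\le3\sqrt{n/\log n}$ and hence $q^2\log q\ge n$. So a vertex of degree greater than $q\log q$ lies in $\mathbf{N}$ with probability at least $1/q$. Taking $\mathbf{S}$ with probability $2/3$ and $\mathbf{N}$ otherwise, we cover every vertex with probability at least $1/(3q)$. Thus either this mixture or $\mathbf{N}$ itself contains every vertex with probability at least
\[
r=\max\left\{\frac19\sqrt{\frac{\log n}{n}},\ \frac dn\right\}.
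\]
By discarding each vertex with a suitable probability, we make all of these probabilities equal to $r$.

Let $\mathbf{H}$ be the bipartite subgraph induced by the union of two independent copies of this stable set. A vertex lies in $\mathbf{H}$ with probability at most $2r$. An edge does so with probability $2r^2$, because its ends can be split between the two copies in two mutually exclusive ways. Therefore
\[
\Exp|E(\mathbf{H})|\ge r^2dn\ge\frac{rd}{2}\Exp|V(\mathbf{H})|.
\]
So some nonempty bipartite induced subgraph $H$ has $|E(H)|\ge(rd/2)|V(H)|$. A smallest such $H$ has minimum degree at least $rd/2$, since deleting a vertex of smaller degree would preserve the inequality.
\end{proof}

\section{Bipartite induced density}\label{sec:constructions}

The second part of Theorem~\ref{thm:main} reduces to the case in which $d$ is of order $\sqrt n$.

\begin{theorem}\label{thm:base}
For all sufficiently large $n$, some triangle-free graph of order $n$ has all degrees at least $\sqrt n/10$, while each of its bipartite induced subgraphs has minimum degree less than $8\log n$.
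\end{theorem}

\noindent
We begin with the reduction, which is the blow-up used in~\cite{CJKP20,KLST20}.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
An edgeless graph will do if $d=0$, and a star if $0<d<1$. For $d\ge1$, put $b=\lceil200d^2/n\rceil$ and $j=\lfloor n/b\rfloor$. As $n/b\ge\min\{n,(n/d)^2/400\}$, the integer $j$ is large when $n/d$ is. Take the $j$-vertex graph $G_0$ from Theorem~\ref{thm:base}, and make $b$ copies of each vertex, two copies being adjacent when their originals are. The resulting graph is triangle-free, its order $bj$ lies between $n/2$ and $n$, and its degrees are at least
\[
\frac{b\sqrt j}{10}\ge\frac{\sqrt{bn/2}}{10}\ge d.
\]
Let $H$ be a nonempty bipartite induced subgraph of it. Keeping one copy of each vertex represented in $H$ gives a bipartite induced subgraph of $G_0$, which has a vertex of degree less than $8\log j$. In $H$, that vertex has degree less than $8b\log n$.
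\end{proof}

From now on let $p=1/(3\sqrt n)$, and let $\mathbf{G}$ be $G(n,p)$ conditioned on being triangle-free. The following is all we need to know about $\mathbf{G}$.

\begin{lemma}\label{lem:weights}
Let $P$ be a set of pairs, and give each $f\in P$ a weight $x_f\ge0$. Then
\[
\Exp\prod_{f\in P\cap\mathbf{G}}x_f\ \le\ \exp\Bigl(p\sum_{f\in P}\bigl(x_f-\tfrac89\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
For a set $Z$ of pairs, write $\Pr_Z$ for probability conditional on $\mathbf{G}\cap Z=\emptyset$. Under $\Pr_Z$, the graph $\mathbf{G}$ is $G(n,p)$ conditioned on being triangle-free and disjoint from $Z$. This property survives edge deletion, so~\eqref{eq:down} applies.

Let $uv\notin Z$. By the inequality in~\eqref{eq:down}, summed over the two-edge paths from $u$ to $v$, these vertices have a common neighbour with $\Pr_Z$-probability at most $np^2=1/9$. If they have none, then adding $uv$ creates no triangle. So the equality in~\eqref{eq:down} gives
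\[
\Pr_Z(uv\in\mathbf{G})\ge 8p/9.
\]
As this holds for every $Z$, revealing pairs one at a time shows that $\Pr(\mathbf{G}\cap Z=\emptyset)\le(1-8p/9)^{|Z|}$ for every $Z$. For $F\subseteq P$ and $Z=P\setminus F$, another use of~\eqref{eq:down} yields
\[
\Pr(P\cap\mathbf{G}=F)=\Pr_Z(F\subseteq\mathbf{G})\Pr(\mathbf{G}\cap Z=\emptyset)\le p^{|F|}(1-8p/9)^{|P\setminus F|}.
\]
Multiplying by $\prod_{f\in F}x_f$ and summing over $F$, we bound the expectation by $\prod_{f\in P}(1-8p/9+px_f)$. The lemma follows from $1+y\le e^y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
We show that $\mathbf{G}$ has both properties with probability $1-o(1)$.

Fix a vertex $v$. Let $P$ consist of the $n-1$ pairs containing $v$, each with weight $1/2$. Lemma~\ref{lem:weights} gives $\Exp\,2^{-\deg(v)}\le e^{-7p(n-1)/18}$, which is at most $e^{-\sqrt n/10}$ for large $n$. By Markov's inequality,
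\[
\Pr(\deg(v)\le\sqrt n/10)\le(2/e)^{\sqrt n/10}=o(1/n),
\]
and a union bound over $v$ settles the degrees.

Next fix disjoint vertex sets $A,B$ with $s=|A|+|B|\ge4$. Let $P$ consist of all pairs in $A\cup B$. Give weight $4/3$ to those between $A$ and $B$, and weight $0$ to the rest. Since $|A||B|\le s^2/4\le\frac23\binom s2$, the average weight is at most $8/9$. So the product in Lemma~\ref{lem:weights} has expectation at most $1$. If $A$ and $B$ are stable and $\mathbf{G}[A\cup B]$ has minimum degree at least $8\log n$, then this product is at least
\[
(4/3)^{4s\log n}\ge3^{s\log n}=n^{s\log3}.
\]
By Markov's inequality, this happens with probability at most $n^{-s\log3}$. A graph of minimum degree at least $8\log n$ has at least four vertices, and there are at most $(2n)^s$ choices of $(A,B)$ for each $s$. Hence a bipartite induced subgraph of minimum degree at least $8\log n$ exists with probability at most
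\[
\sum_{s\ge4}\bigl(2n^{1-\log3}\bigr)^s=o(1).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The conditioned random graph is a well-studied object; see for instance~\cite{JPPS24}. Distributions conditioned on avoiding bad events are also standard around the Local Lemma~\cite{HSS11}, and the use of Harris's inequality one event at a time is reminiscent of the Boppana--Spencer proof of Janson's inequality~\cite{BoSp89}. We are not aware of an earlier use of these ideas to bypass the Local Lemma in this construction. Lemma~\ref{lem:weights} has three further quick consequences.

First, with all weights zero, it shows that a given $t$-set is stable with probability at most $\exp(-4pt(t-1)/9)$. This is $o(n^{-t})$ for $t=\lceil7\sqrt n\log n\rceil$, which gives the bound $R(3,t)=\Omega(t^2/\log^2t)$ of Erd\H{o}s~\cite{Erd61}.

Second, the construction in~\cite{CJKP20} also excludes dense \emph{semi-bipartite} subgraphs, in which only one part need be stable, and so does ours. Suppose that $A$ is stable and that the edges between $A$ and $B$ form a graph of minimum degree at least $k=13\log n$. Write $a=|A|\ge k$. After shrinking $B$ to size $a$ if it is larger, we have $|B|\le a$ and at least $ka$ edges between $A$ and $B$. Give weight $0$ to the pairs inside $A$ and weight $32/27$ to the pairs between $A$ and $B$. The latter make up at most $3/4$ of the weighted pairs, so the average weight is at most $8/9$. As before, such a configuration exists with probability at most $\sum_{a\ge k}(n+1)^{2a}(27/32)^{ka}=o(1)$.

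Third, triangles entered Lemma~\ref{lem:weights} only through the estimate $np^2\le1/9$. If we fix $h\ge3$ and condition on $K_h$-freeness instead, the same proof works with $p$ defined by $n^{h-2}p^{\binom h2-1}=1/9$. This gives $K_h$-free graphs of minimum degree $\Omega(n^{1-2/(h+1)})$ whose bipartite induced subgraphs all have minimum degree less than $8\log n$. The existence of such graphs, with an unspecified constant, is asserted in the closing section of~\cite{CJKP20}.

\end{document}
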